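\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hi}{\operatorname{Hilb}(\PP^n)}
\newcommand{\W}{W(\underline b;\underline a)}

\begin{document}
\title[The Hilbert scheme along determinantal schemes]{The Hilbert scheme
along determinantal curves and determinantal schemes of higher dimension}
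\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W=\W$ be the locus of good determinantal schemes of codimension $c$ in
$\PP^n$ with given degree matrix. Kleppe proved, under numerical hypotheses,
that $\overline W$ is a generically smooth component of the Hilbert scheme if
$n-c\ge2$, and that for curves this follows from the vanishing of an
$\Ext^2$-group. We settle the case of curves in characteristic zero, in the whole
range $a_{i-2}\ge b_i$ of his theorem: $\overline W$ is a generically smooth
component except for three infinite series and seven further degree matrices.
In one series, the inner projections of complete intersections of quadrics,
$\overline W$ is a generically non-reduced component for every $c\ge4$. In the
other exceptional cases the Hilbert scheme is generically smooth along $W$, and
we find the codimension of $W$. For $n-c\ge2$ we remove all numerical
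hypotheses, in any characteristic, and we decide which determinantal schemes
that are local complete intersections in codimension one are unobstructed.
\end{abstract}
\maketitle

\section{Introduction}

A scheme $X=\Proj(A)\subset\PP^n$ of codimension $c\ge2$ is \emph{standard
determinantal} if its ideal is generated by the maximal minors of a homogeneous
$t\times(t+c-1)$ matrix $\varphi$. It is \emph{good determinantal} if it is also
generically a complete intersection. Fix a \emph{type}
$(\underline b;\underline a)$, that is, integers $b_1\le\dots\le b_t$ and
$a_0\le\dots\le a_{t+c-2}$. The good determinantal schemes whose matrices have
entries of degrees $a_j-b_i$ form an irreducible subset $W=\W$ of the Hilbert
scheme. Three problems have guided its study \cite{KMMNP,KM,KM11,K11}.

\smallskip
(1) When is $\overline W$ an irreducible component of $\Hi$?

(2) If it is not, what is its codimension?

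(3) When is $\Hi$ generically smooth along $W$?
\smallskip

Ellingsrud \cite{El} answered them for $c=2$. Kleppe \cite[Thm.~5.8]{K14}
compared the deformations of $X$ with those of $M=\coker\varphi$, and showed that
they agree if $\depth_JA\ge4$, where $J=I_{t-1}(\varphi)A$. He also showed
\cite[Cor.~5.9]{K14} that $\overline W$ is a generically smooth component if
$n-c\ge2$ and $a_{i-\min(3,t)}\ge b_i$. Faenzi and Fania \cite{FF} reach this
conclusion for $n-c\ge2$ under the condition
\begin{equation}\label{range}
a_{i-2}\ge b_i\qquad(2\le i\le t).
\end{equation}
For curves Kleppe's corollary needs \eqref{range} together with
${}_0\!\Ext^2_A(M,M)=0$, a hypothesis checked in examples by computer. Other
sufficient conditions are given in \cite{KMMNP,K11,K18,KM23}. Some condition is
necessary, by \cite[Ex.~10.5]{KMMNP} and \cite[Ex.~4.1]{K11}.

Our main result answers all three problems for curves in the range
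\eqref{range}. If $a_j=b_i$, both integers can be omitted without changing
$\overline W$, so we may assume that the type is \emph{reduced}: $a_j\ne b_i$ for
all $i,j$. We write $[t]$ for the linear type $(0,\dots,0;1,\dots,1)$ with $t$
rows, and $[t;d_1,\dots,d_s]$ for the type with all $b_i=0$ and
$\underline a=(1,\dots,1,d_1,\dots,d_s)$. We put $Q=(-1,0;1,\dots,1)$; this is a
row of quadrics and a row of linear forms.

\begin{theorem}\label{main}
Let $\operatorname{char}k=0$, $n-c=1$, and let $W\neq\emptyset$ be given by a
reduced type satisfying \eqref{range}.

{\rm(i)} For the following types $\overline W$ is not a component. A general $X$
in $W$ has $H^1(\cN_X)=0$, and $W$ has the indicated codimension in $\Hi$.
\[
\begin{array}{c|cc|cccccc|cc}
&\multicolumn{2}{c|}{c\ge3}&\multicolumn{6}{c|}{c=3}&\multicolumn{2}{c}{c=4}\\
\text{type}&[2;2]&[3]&Q&[2;2,2]&[3;2]&[4]&[4;2]&[5]&[3;2]&[4]\\ \hline
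\text{codim.}&c-2&c(c-2)&1&1&3&6&1&3&3&8
\end{array}
\]

{\rm(ii)} For the type $Q$ with $c\ge4$, $\overline W$ is a generically
non-reduced component of $\Hi$.

{\rm(iii)} In every other case $\overline W$ is a generically smooth component,
and every deformation of a general $X$ in $W$ comes from deforming its matrix.
\end{theorem}

That the types in (i) do not give components is a dimension count, and some of
them are known. The series $[2;2]$ is \cite[Ex.~4.1]{K11}, and the curves $[4]$
in $\PP^4$ occur in \cite{Ha}. The substance of the theorem is that the list is
complete, and that (ii) is the only negative answer to problem (3) in this range.
The curves in (ii) are smooth and projectively normal; the first has degree $31$
and genus $49$ in $\PP^5$. For other non-reduced components of Hilbert schemes of
curves see \cite{Mu,CLM,Na}.

In higher dimension there is no exception, and \eqref{range} is not needed.

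\begin{theorem}\label{high}
Let $n-c\ge2$, with $k$ of any characteristic. The closure of every non-empty
$\W$ is a generically smooth component of $\Hi$. If $X$ is standard determinantal
and $\depth_JA\ge3$, then $\Hi$ is smooth at $(X)$, and the local Hilbert functor
of $X$ is isomorphic to the graded deformation functor of $M$.
\end{theorem}

The bound $3$ is sharp, and for $\depth_JA=2$ we give a necessary and sufficient
condition for smoothness (Remark~\ref{iff}).

In Section~3 we compute $h^0(\cN_X)$ from the kernel of
$M\otimes S_{c-2}M\to S_{c-1}M$. This refines the comparison of $\Ext^1_R(M,M)$
with the normal module in \cite{K14,FF,KM16}. For curves it leaves us with the
vanishing of one graded piece of a module of finite length. We attack this by an
induction modelled on Hirschowitz's m\'ethode d'Horace \cite{Hir}. Near the
exceptional types the plain induction loses too many relations. We recover them
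from first order terms, in the spirit of \cite{AH} (Sections~4 and~5).
Theorem~\ref{main} is proved in Section~6. No machine computation is used.

\smallskip
\noindent\textbf{Notation.} The field $k$ is algebraically closed,
$R=k[x_0,\dots,x_n]$ has irrelevant ideal $\mathfrak m$, and $n-c\ge1$. We write
$\cN_X$ for the normal sheaf and $S_i$ for symmetric powers. From Section~4 on,
$\operatorname{char}k=0$.

\section{Background}

We regard the matrix as a map
$\varphi:G=\bigoplus R(-a_j)\to F=\bigoplus R(-b_i)$. Let $I=I_t(\varphi)$ have
codimension $c$, let $A=R/I$, and put
\[
e=\sum_ja_j-\sum_ib_i-n-1,\qquad
\lambda=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1 .
\]
The modules $S_0M:=A$ and $S_1M,\dots,S_{c-1}M$ are maximal Cohen--Macaulay (MCM)
over $A$, and the canonical module is $K_A=(S_{c-1}M)(e)$ \cite[A2.6]{Ei}. On
$U=\Spec A\setminus V(J)$ the matrix is locally the direct sum of an identity
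matrix and a row formed by a regular sequence. In particular $M$ is invertible on
$U$.

We use the following results, for which we refer to \cite[\S\S1--3 and
Cor.~5.6]{K14}. Deformations of $X$ are the same as graded deformations of $A$,
and $H^0(\cN_X)=\Hom_R(I,A)_0$. Any deformation of $\varphi$ gives flat
deformations of $A$ and $M$. The $R$-module $M$ is unobstructed, and
\[
\Ext^1_R(M,M)=\coker(F^*\otimes M\to G^*\otimes M).
\]
Differentiating the maximal minors gives an $R$-linear map
$\rho:\Ext^1_R(M,M)\to\Hom_R(I,A)$. By the local form of $\varphi$ it is an
isomorphism on $U$. If $W\ne\emptyset$, then $a_{i-1}\ge b_i$ for all $i$, and
$\overline W$ contains all standard determinantal schemes of this type. Finally
$\lambda$ depends only on the type, and $\dim W=\lambda$ if \eqref{range} holds.

\section{The tangent space of the Hilbert scheme}

Put
\[
T=\ker(M\otimes S_{c-2}M\to S_{c-1}M),\qquad
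\delta(X)=\dim H^{\dim X-1}_{\mathfrak m}(T)_e .
\]
The module $T$ is supported in $V(J)$, and it is zero if $c=2$.

\begin{theorem}\label{tangent}
Let $X$ be standard determinantal with $\depth_JA\ge2$. There is an exact
sequence
\[
0\to\Ext^1_R(M,M)\xrightarrow{\ \rho\ }\Hom_R(I,A)\to
\Ext^2_A(T,S_{c-1}M)\to0,
\]
and $h^0(\cN_X)=\lambda+\delta(X)$. If $\delta(X)=0$, then $\Hi$ is smooth of
dimension $\lambda$ at $(X)$, $\overline W$ is a component, every deformation of
$X$ comes from deforming $\varphi$, and the local Hilbert functor is isomorphic
to the graded deformation functor of $M$.
\end{theorem}

\begin{proof}
Let $\omega=S_{c-1}M$ and $(-)^\vee=\Hom_A(-,\omega)$. An MCM module equals its
module of sections over $U$, and so does any module of homomorphisms into it.
Hence multiplication identifies $(S_{c-2}M)^\vee$ with $M$.

The kernel $P$ of $F\otimes S_{c-2}M\to\omega$ is MCM. Let $Y$ and $P'$ be the
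kernel and the image of $G\otimes S_{c-2}M\to P$, so that $P/P'=T$. Since
$\Ext^i_A(T,\omega)=0$ for $i\le1$, we have $P'^\vee=P^\vee$. Also
$\Ext^1_A(P',\omega)=\Ext^2_A(T,\omega)$. Dualizing therefore gives an exact
sequence
\[
0\to A\to F^*\otimes M\to G^*\otimes M\to Y^\vee\to\Ext^2_A(T,\omega)\to0 .
\]
Both $Y^\vee$ and $\Hom_R(I,A)$ equal their sections over $U$, and both receive a
map from $\Ext^1_R(M,M)$ which is an isomorphism on $U$. So they are isomorphic,
compatibly with these maps. This gives the sequence of the theorem and
$\dim\Ext^1_R(M,M)_0=\lambda$. By local duality
$\Ext^2_A(T,\omega)_0$ has dimension $\delta(X)$.

Suppose $\delta(X)=0$. The morphism to $\Hi$ from a neighbourhood of $\varphi$ in
the affine space of matrices has smooth source and surjective differential at
$\varphi$. So it is smooth at $\varphi$, and $\Hi$ is smooth at $(X)$. The map of
deformation functors has unobstructed source and pro-representable target, and is
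bijective on tangent spaces. Hence it is an isomorphism.
\end{proof}

\begin{lemma}\label{depth}
If $W\neq\emptyset$ and $\varphi$ is general, then
$\depth_JA\ge\min(c+1,\dim A)$.
\end{lemma}

\begin{proof}
Evaluation at a point of $\PP^n$ maps the matrices of our type onto the space of
scalar matrices having zeros where $a_j<b_i$. As $a_{i-1}\ge b_i$, the last
$t+c-i$ entries of row $i$ are free. A scalar matrix of rank $\le t-2$ has two
relations among its rows in reduced echelon form, with first non-zero entries in
positions $i<i'$, say. Such pairs of relations depend on $(t-i-1)+(t-i')$
parameters. Each pair determines rows $i$ and $i'$ from the others, and so imposes
at least $(t+c-i)+(t+c-i')$ conditions. Thus rank $\le t-2$ occurs in codimension
$\ge2c+1$. For general $\varphi$, the subset $V(I_{t-1}(\varphi))$ of $\PP^n$ is
therefore empty or of codimension $\ge2c+1$.
\end{proof}

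\begin{proof}[Proof of Theorem~\ref{high}]
If $\depth_JA\ge3$, then $\Ext^2_A(T,S_{c-1}M)=0$. Now apply
Theorem~\ref{tangent} and Lemma~\ref{depth}.
\end{proof}

\begin{remark}\label{iff}
Let $n-c\ge2$ and $\depth_JA\ge2$. As $(X)$ lies on a component of dimension
$\lambda$, the Hilbert scheme is smooth at $(X)$ \emph{if and only if}
$\delta(X)=0$. Both cases occur in depth $2$. Take a surface in $\PP^5$ given by
a $2\times4$ matrix whose entries cut out one reduced point; here
$T=R/I_1(\varphi)$. For quadratic entries $e=2$ and $\delta=0$. For linear
entries $e=-2$ and $\delta=1$; this includes Pinkham's cone over the rational
normal quartic \cite{Pi}.
\end{remark}

For a general curve in $W$ the module $T$ has finite length by
Lemma~\ref{depth}. Hence
\begin{equation}\label{curve}
h^0(\cN_X)=\lambda+\dim T_e .
\end{equation}

\section{Specializations of the matrix}

For a module $N$ let $Z(N)=\bigoplus_{q\ge1}Z^q(N)$ be the $\Sym(N)$-module
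generated by $Z^1(N)=\Lambda^2N$ subject to the relations
\begin{equation}\label{three}
u(u'\wedge u'')+u'(u''\wedge u)+u''(u\wedge u')=0 .
\end{equation}
In characteristic zero the de Rham differential contracts the Koszul complex
$\Lambda^\bullet N\otimes\Sym N$ in positive degrees. Therefore $T=Z^{c-2}(M)$
for $c\ge3$.

We now allow $R$ to have any number $v\ge2$ of variables. A \emph{system}
$\Sigma$ consists of a graded free module $F$, some homogeneous elements of $F$
(\emph{columns}) and some homogeneous elements of $\Lambda^2F$ (\emph{forms}).
Let $Z(\Sigma)$ be the quotient of $Z(F)$ by the submodule generated by the forms
and by $g\wedge F$ for all columns $g$. Put $z^q_d(\Sigma)=\dim Z^q(\Sigma)_d$.
By \eqref{three} the columns annihilate $Z(\Sigma)$. If there are no forms, then
$Z(\Sigma)=Z(M)$, where $M$ is $F$ modulo the columns. For two rows,
\begin{equation}\label{two}
Z^q(M)=R/I_1(\varphi)\otimes\Lambda^2F\otimes S_{q-1}F .
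\end{equation}
The numbers $z^q_d$ are upper semicontinuous. So upper bounds for a general
member of an irreducible family may be proved by specializing, with a different
specialization for each bound.

\begin{lemma}\label{tools}
{\rm(i)} Let $F$ be generated in degrees $\le0$ and let $d\ge0$. If $z^q_d=0$,
then $z^{q'}_{d'}=0$ for all $q'\ge q$ and $d'\ge d$.

{\rm(ii)} Let $x\neq0$ be a linear form. Let the \emph{residual} $\Sigma'$ arise
by dividing by $x$ some columns and forms of $\Sigma$ that are divisible by $x$.
Let the \emph{trace} $\Sigma''$ be $\Sigma$ modulo $x$. Then
$z^q_d(\Sigma)\le z^q_{d-1}(\Sigma')+z^q_d(\Sigma'')$.

{\rm(iii)} The number $z^q_d$ does not decrease if a general column is replaced
by a column $fm$ \emph{together with} a form $B\wedge m$. Here $f\in R$, and
$fm,B\in F$ have the degree of that column.
\end{lemma}

\begin{proof}
(i) The module $Z^q$ is generated in degrees $\le0$, and $Z^{q+1}$ is a quotient
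of $F\otimes Z^q$. (ii) Multiplication by $x$ maps $Z(\Sigma')$ onto
$xZ(\Sigma)$. (iii) For $\epsilon\ne0$ the relation $B\wedge m$ is implied by the
column $fm+\epsilon B$. Add it as a form and let $\epsilon$ go to $0$.
\end{proof}

A type $\tau$ in $v$ variables will always have $t+v-3$ columns. We put $c=v-2$,
define $e$ as before with $n+1=v$, and also write $\tau$ or $\tau_v$ for the
general system of this type without forms. We call $\tau$ \emph{admissible} if it
is reduced and satisfies \eqref{range}. We normalize $b_t=0$ and put
$\alpha=a_{t+c-2}-1$. For $\tau$ admissible and $t\ge2$ we have $\alpha\ge0$ and
\begin{equation}\label{e}
e=t-3-b_1+\sum_{i\ge2}(a_{i-2}-b_i-1)+\sum_{j\ge t-1}(a_j-1)
\ \ge\ t-3-b_1+\alpha .
\end{equation}

For $c\ge1$, the \emph{standard step} specializes the last column to $xg$ and
applies Lemma~\ref{tools}(ii). The trace $\tau''$ has lost this column and one
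variable. If $\alpha\ge1$, the residual $\tau'$ has the degree of this column
lowered by one. If $\alpha=0$, then $g$ is part of a basis of $F$, so $\tau'$ has
lost the last row and the last column. Both $\tau'$ and $\tau''$ are admissible.

When all $b_i=0$ we use two further families of general systems. The system
$\tau+\omega$ has one extra form $m\wedge m'$, with $m,m'\in F_0$. In
$\tau^{(s)}$, for $s=1,2$, the first $s$ columns have the shape
$\ell_im_i+xm_i'$, with $\ell_i,x\in R_1$ and $m_i,m_i'\in F_0$, and the forms
$m_i\wedge m_i'$ are added.

\begin{lemma}\label{small}
{\rm(i)} If $\tau$ is admissible, $t\geq2$ and $v=2$, then $z^1_d(\tau)=0$ for
$d\ge2\alpha+1$.

{\rm(ii)} $z^1_{t-2}([t]_v)=0$ for $t\ge3$.

{\rm(iii)} $z^1_1(\tau)=0$ for $\tau=(-1,0,0;1,\dots,1)$ and $v\ge3$.

{\rm(iv)} $z^1_{t-3}([t]_3)=0$ for $t\ge5$.

{\rm(v)} $z^1_{t-3}([t]^{(2)}_v)=0$ for $t\ge4$. Moreover
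$z^1_1([4]_5^{(1)})\le3$ and $z^1_1([4]_5)\le6$.
\end{lemma}

\begin{proof}
(i) The maximal minors of the $t\times(t-1)$ matrix generate an ideal
$\mathfrak a$ of finite colength, as a bidiagonal example shows. By
Hilbert--Burch, $M=\mathfrak a(l)$ with $l=\sum a_j-\sum b_i$, and
$R/\mathfrak a$ vanishes in degrees $\ge l+\alpha$. Now
$\Lambda^2\mathfrak a$ embeds in
\[
\ker(\mathfrak a\otimes\mathfrak a\to\mathfrak a)=
\Tor_2(R/\mathfrak a,R/\mathfrak a)\subset G(-l)\otimes R/\mathfrak a,
\]
which vanishes in degrees $\ge2l+2\alpha+1$.

(ii) The case $t=3$ is Strassen's commutator argument \cite{St}. Choose
endomorphisms $\sigma,\pi$ of $R_1$ with invertible commutator, for example a
diagonal one with distinct eigenvalues and a cyclic permutation. Take the columns
$uy_1+\sigma(u)y_2+\pi(u)y_3$, where $u$ runs through a basis of $R_1$ and the
$y_i$ are a basis of $F$. Wedging with $y_2$ and $y_3$ shows that
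$R_1\,y_2\wedge y_3$ spans $Z^1_1$. Wedging with $y_1$ then gives
$[\sigma,\pi](u)\,y_2\wedge y_3=0$. For $t>3$ use the standard step, induction
and (i).

(iii) Multiply the first row of a general matrix of type $[3]_v$ by $x$. The
cokernel $M'$ of the linear matrix maps to the new cokernel $M$, and the image of
$\Lambda^2M'$ contains $x\Lambda^2M$. So $(x\Lambda^2M)_1=0$ by (ii). Next,
$\Lambda^2(M/xM)=N(1)\oplus\Lambda^2N$, where $N$ is the cokernel of a general
linear $2\times v$ matrix in $v-1$ variables. We have $N_2=0$ by the
Buchsbaum--Rim resolution, and $(\Lambda^2N)_1=0$ by \eqref{two}.

(iv) By the standard step and (i) we may take $t=5$. Let $\theta$ be a general
line bundle of degree $g-1=5$ on a smooth plane quintic. Then
$M=H^0_*(\theta(1))$ has a linear $5\times5$ presentation \cite[Prop.~3.1]{Be},
and $\dim M_d=5(d+1)$ for $d\geq0$. The kernel $\Tor_1(M,M)$ of
$G\otimes M\to F\otimes M$ embeds in degree $2$ into $H^0(\theta^2(-1))$. This is
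zero, because $\theta^2(-1)$ is again general of degree $5$. So
$\dim(M\otimes M)_2=75-50=25$. The complex
$\Lambda^2G\hookrightarrow G\otimes F\to S_2F$ gives
$\dim(S_2M)_2\ge90-75+10=25$. Hence $(\Lambda^2M)_2=0$.

(v) Let $t=4$ and let $y_1,y_2,w_1,w_2$ be a basis of $F$. With $\sigma,\pi$ as
above put $g(u)=uy_1+\sigma(u)y_2$ and $h(u)=uw_1+\pi(u)w_2$. Take the forms
$y_1\wedge y_2$ and $w_1\wedge w_2$, and the columns $g(x)$, $h(x)$ and
$g(u)+h(u)$, where the $u$ complete $x$ to a basis of $R_1$. Then
$g(u)\wedge w_i=y_i\wedge h(u)=0$ for all $u\in R_1$. So $R_1\,y_2\wedge w_2$
spans $Z^1_1$. Reducing $u\,y_1\wedge w_1$ in two ways gives
$[\sigma,\pi](u)\,y_2\wedge w_2=0$.

Let $t\ge5$. If $v=2$, all columns are general and (i) applies. If $v\geq3$, use
the standard step and induction. Finally, the columns already imply
$\ell_im_i\wedge m_i'=x\,m_i\wedge m_i'=0$. So for $v=5$, dropping one form raises
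$z^1_1$ by at most $3$.
\end{proof}

The next result controls the traces in the main induction.

\begin{proposition}\label{trace}
Let $\tau$ be admissible with $t\ge2$ and $c\ge0$. Let $r\ge1$ and $s\ge r\alpha$
be integers such that $q=c+r-2\ge1$ and $d=e+s\ge1$. Suppose that $s\ge1$ or
$b_1<0$. Then $z^q_d(\tau)=0$.
\end{proposition}

\begin{proof}
We use lexicographic induction on $(t,c,e)$. If $c=0$, then $r\ge3$, and
\eqref{e} gives $d\ge\max(1,4\alpha-1)\ge2\alpha+1$. So Lemma~\ref{small}(i)
applies. Let $c\ge1$.

Suppose $d=1$. If $\alpha\ge1$, then \eqref{e} forces $\tau=[2;2]$ and $r=1$. So
$c\ge2$, the $2c$ linear entries span $R_1$, and we use \eqref{two}. If
$\alpha=0$, then $t\le3$. For $t=2$ we have
$Z^1_1=(R/I_1(\varphi))_{1-b_1}$. This is zero, since the entries include $c+1$
general linear forms and a further general form of degree $1-b_1$. For $t=3$,
\eqref{e} and reducedness leave only $[3]$ and $(-1,0,0;1,\dots,1)$. These are
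covered by Lemma~\ref{small}(ii) and (iii).

Suppose $d\ge2$ and take the standard step. The trace satisfies the hypotheses
with $(r+1,s+\alpha)$ in place of $(r,s)$. If $\alpha\ge1$, the residual satisfies
them with the same $(r,s)$. If $\alpha=0$ and $t=2$, the residual has one row and
$Z(\tau')=0$. If $\alpha=0$ and $t\ge3$, we normalize $\tau'$ by adding
$\gamma=-b_{t-1}\ge0$ to all degrees. This adds $(q+1)\gamma$ to $d-1$ and
$(c-1)\gamma$ to $e-1$. So $s$ becomes $s+r\gamma$, while $\alpha$ becomes
$\gamma$, and the hypotheses hold again.
\end{proof}

When the residual is an exceptional type, we need a finer step.

\begin{lemma}\label{fine}
Let $\tau$ have all $b_i=0$, $t\ge4$, $v\ge5$ and $a_0=a_1=1$. Let
$\langle t',v'\rangle$ be the type with $t'$ rows of degree $0$ in $v'$ variables
whose non-linear columns have the same degrees as those of $\tau''$. Then, for
each fixed $q$,
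\begin{align}
z_d(\tau)&\le z_{d-1}(\tau'^{(1)})+z_{d-1}\langle t-1,v-1\rangle
+z_d\langle t,v-2\rangle,\label{f1}\\
z_d(\tau)&\le z_{d-1}(\tau'^{(2)})+z_{d-2}\langle t-2,v-1\rangle
+2z_{d-1}\langle t-1,v-2\rangle+z_d\langle t,v-3\rangle.\label{f2}
\end{align}
If $\tau$ is linear, the form $\omega$ may be added in the second term on the
right of each inequality.
\end{lemma}

\begin{proof}
Let $s=1$ or $2$. Specialize the last column to $xg$ and the first $s$ columns to
$\ell_im_i+xm_i'$. These imply the relations $x\,m_i\wedge m_i'$, which we add as
forms. The residual with respect to $x$ is then $\tau'^{(s)}$. In the trace the
first $s$ columns are $\ell_im_i$. Apply Lemma~\ref{tools}(ii) to it with
$\ell_1$ and, if $s=2$, to both resulting systems with $\ell_2$. If $\tau$ is
linear, Lemma~\ref{tools}(iii) allows us to add at the outset a form
$\ell_1m\wedge g$, with $m\in F_0$ general. In the residual with respect to
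$\ell_1$ it becomes $m\wedge g$.
\end{proof}

\section{Matrices with three and four rows}

We use some plane geometry. Let $\dim_kE=3$ and $S=\Sym E$. A non-zero form
$u\wedge u'$ corresponds to the point $P=\{u=u'=0\}$ of $\Proj S$, and we write
it $\omega_P$. Three non-collinear points give generators of $Z(E)$. Their only
relation is $\sum\mu_i\omega_{P_i}=0$, where $\mu_i$ is an equation of the side of
the triangle opposite to $P_i$. It follows that
\begin{equation}\label{point}
Z^q(E)/S_{q-1}\omega_P\cong(I_P)_q,
\end{equation}
where $\omega_{P'}$ goes to an equation of the line $PP'$. Similarly, for a line
$\Lambda$,
\begin{equation}\label{line}
Z^q(E)/(S_{q-1}\omega_P:P\in\Lambda)\cong H^0(\cO_\Lambda(q-1)),
\end{equation}
where $\omega_{P'}$ goes to a non-zero constant if $P'\notin\Lambda$. Given
general $m_j\in E$, we put $L_j=\{m_j=0\}$ and $p_{ij}=L_i\cap L_j$.

\begin{proposition}\label{rows3}
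{\rm(i)} $z^q_1([3;2]_{q+4})$ is zero for $q\ge3$ and at most $3$ for $q=1,2$.

{\rm(ii)} $z^1_2([3;3]_v)=z^1_2([3;2,2]_v)=0$ for $v=5,6$.
\end{proposition}

\begin{proof}
(i) Only the $q+3$ linear columns matter. Let $E=F_0$, and name the variables $x$
and $x_j$, $j\in\mathbb Z/(q+3)$. By Lemma~\ref{tools}(iii) we may use the columns
$x_jm_j$ and the forms $x\omega_j+x_{j+1}u\wedge m_j$, with $u\in E$ general and
$\omega_j\in E\wedge m_j$. Modulo the columns, the part of degree $1$ is
$xZ(E)\oplus\bigoplus_jx_jZ(E/m_j)$, and $Z(E/m_j)\cong S/(m_j)$. Modulo the forms
it becomes $Z(E)/(m_{j+1}\omega_j)_j$. This settles $q=1$.

For $q\ge3$ take $\omega_1=\omega_2=m_1\wedge m_2$,
$\omega_3=\omega_4=m_3\wedge m_4$ and $\omega_5=\omega_6=m_5\wedge m_6$. Then
$Z^q_1$ is a quotient of
\[
\bigl(S/(m_2,m_3)\oplus S/(m_4,m_5)\oplus S/(m_6,m_7)\bigr)_{q-1}
\big/S_{q-2}\cdot(\mu_1,\mu_2,\mu_3),
\]
where the $\mu_i$ are the sides of the triangle $p_{12},p_{34},p_{56}$. The points
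$p_{23},p_{45},p_{67}$ are not collinear, and $\mu_i$ does not vanish at the
$i$-th of them. This is also true for $q=3$, where $m_7=m_1$. So the quotient is
zero. For $q=2$ take $\omega_5$ general in $E\wedge m_5$. The third summand is then
$S/(m_1)$, and the quotient has dimension $4-1=3$.

(ii) Let $N$ be the cokernel of the generic $3\times3$ matrix $(x_{ij})$. Then
$\Lambda^2N$ has generators $\eta_1,\eta_2,\eta_3$ and relations
$x_{ij}\eta_l=x_{lj}\eta_i$. These allow any permutation of the row indices in a
monomial. Hence $\Lambda^2N=\bigoplus_dH^0(\PP^2\times\PP^2,\cO(d+1,d))$. This is
an MCM module over the Segre ring with $h$-vector $(3,3)$. Its general
specialization to four variables vanishes in degree $2$, so $z^1_2([3;3]_4)=0$.

In five variables it is a Cohen--Macaulay module of rank one on six reduced
points $p$, and its part of degree $2$ is the sum of the six fibres. At $p$ the
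matrix has image $kf_p\subset F_0$, and the fibre is $\Lambda^2(F_0/f_p)$. No two
$f_p$ are proportional, since the linear section contains no line. The six points
have $h$-vector $(1,4,1)$, so a quadratic column $g$ can take arbitrary values at
them. Thus $y\mapsto f_p\wedge g(p)\wedge y$ is an arbitrary functional on $F_0$
killing $f_p$. Let one quadratic column vanish at three of the points and give
independent functionals at the other three. Let a second do the opposite. This
shows $z^1_2([3;2,2]_5)=0$.

For the remaining cases apply Lemma~\ref{tools}(ii) to a linear column $xm$. The
residuals $[2;3]_5$, $[2;3]_6$ and $[2;2,2]_6$ vanish in degree $1$ by
\eqref{two}. The traces are $[3;3]_4$, $[3;3]_5$ and $[3;2,2]_5$.
\end{proof}

\begin{proposition}\label{rows4}
{\rm(i)} $z^1_1([4]_4+\omega)=0$.\quad {\rm(ii)} $z^2_1([4]_4)=0$.\quad
{\rm(iii)} $z^2_1([4]_6)\le8$.

{\rm(iv)} $z^2_1([4]_6^{(1)})=z^2_1([4]_5+\omega)=0$.\quad
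{\rm(v)} $z^q_1([4]_{q+4})=0$ for $q\ge3$.
\end{proposition}

\begin{proof}
\emph{Reduction to planes.} Let $\ell_1,\dots,\ell_{v+1}$ span $R_1$ with the
single relation $\sum\ell_j=0$, and let $m_j\in F_0$ be general. For the columns
$\ell_jm_j$, the space $Z^q_1$ is the cokernel of the diagonal map
\[
Z^q(F_0)\to\bigoplus_{a=1}^{v+1}\ell_aZ^q(F_0/m_a).
\]
Assign to column $j$ a word $h_1\dots h_q$ of distinct indices different from
$j$. By Lemma~\ref{tools}(iii) we may add the form
$\sum_i\epsilon^i\ell_{h_i}u_{ji}\wedge m_j$, with arbitrary $u_{ji}\in F_0$.
Multiplying it by $m_{h_1}\cdots m_{h_{i-1}}$ kills its first $i-1$ terms. Divide
by $\epsilon^i$ and let $\epsilon$ go to $0$. For an upper bound we may therefore
impose, in the summand $a=h_i$, the relations
\[
m_{h_1}\cdots m_{h_{i-1}}\,S_{q-i}\,\omega_P ,
\]
where $P$ is a point of our choice on the line $L_j$ of the plane
$\Proj\Sym(F_0/m_a)$. We call this a \emph{piece} on plane $a$, with
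\emph{coefficient} $m_{h_1}\cdots m_{h_{i-1}}$. It is \emph{full} if $i=1$.
Points are general unless stated otherwise.

Let $N_a\subset Z^q(F_0)$ be the kernel of the maps to the first $a-1$ summands.
Let $D_a$ be $Z^q(F_0/m_a)$ modulo $N_a$ and the pieces on plane $a$. Filtering
by the summands gives $z^q_1\le\sum\dim D_a$. Clearly $D_1=0$. The space $N_2$
contains the multiples of $m_1\wedge F_0$, and $N_3$ contains those of
$m_2(m_1\wedge F_0)$. For $a\ge3$, $N_a$ contains the multiples of
\begin{equation}\label{log}
\frac{m_1\cdots m_{a-1}}{m_im_j}\,m_i\wedge m_j\qquad(i<j<a).
\end{equation}
So \eqref{line} gives two rules.

(A) $D_2=0$ if the coefficients of the pieces on plane $2$ that do not come from
column $1$ generate all forms of degree $q-1$ on $L_1$.

(B) Suppose plane $a$ has two full pieces; their points span a general line
$\Lambda$. Then $D_a=0$ if the other coefficients generate all forms of degree
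$q-1$ on $\Lambda$. Also $D_a=0$ if $3\le a\le q+2$, because the coefficients in
\eqref{log} span the forms of degree $a-3$ on $\Lambda$.

We use the following words.
\[
\begin{array}{l|cccccccc}
\text{column }j&1&2&3&4&5&6&7&8\\ \hline
\text{(i)}&5&5&4&3&4\\
\text{(ii)}&53&45&52&35&42\\
\text{(iii)}&53&45&56&35&47&72&62\\
\text{(iv)}&76&75&65&56&47&37&\text{none}\\
\text{(v), }q=3&856&837&672&752&738&582&463&643
\end{array}
\]

(i) The form $\omega$ adds a full piece on every plane. Rule (A) applies to plane
$2$, and rule (B) to planes $3,4,5$.

(ii) Plane $2$ has the coefficients $m_5,m_4$. Planes $4$ and $5$ have two full
pieces, and plane $5$ also has the coefficients $m_4,m_3$. So the rules apply to
them. On plane $3$ use \eqref{line} for the line joining $p_{12}$ to the point of
the full piece. The linear forms on it are spanned by $m_2$, which comes from
$N_3$, and the coefficient $m_5$.

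(iii) In the same way $D_a=0$ for $a\le5$. Planes $6$ and $7$ have one full piece
and one other piece, so $\dim D_6,\dim D_7\le4$ by \eqref{point}.

(iv) Let the distinguished column of $[4]^{(1)}_6$ be the seventh, and specialize
it to $\ell_7m_7$, keeping its form $m_7\wedge m'$. This form gives a full piece
on each plane $a\le6$. Rule (A) applies to plane $2$, and planes $3,\dots,7$ have
two full pieces. On planes $5,6,7$ the other coefficients are $(m_7,m_6)$,
$(m_7,m_5)$ and $(m_4,m_3)$. So all $D_a$ vanish. In particular $z^2_1=0$ for six
general columns together with $\ell_7m_7$ and $m_7\wedge m'$. Reducing this system
modulo $\ell_7$ gives the second assertion.

(v) \emph{The case $q=3$.} Plane $2$ has the coefficients
$m_6m_7,m_7m_5,m_5m_8$, which are independent on $L_1$. Planes $6,7,8$ have two
full pieces and the coefficients $(m_4,m_8m_5)$, $(m_6,m_8m_3)$ and
$(m_5,m_7m_3)$. So the rules apply to these four planes.

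On plane $3$, the quotient by $N_3$ is, by \eqref{point}, a quotient of the
cubics in
\[
(m_1,m_2)/(m_1m_2)=m_2\,S/(m_1)\oplus m_1\,S/(m_2).
\]
Put the points of columns $2$ and $7$ on $L_2\setminus L_1$. Their coefficients
$m_8$ and $m_4m_6$ kill the first summand. Put the points of columns $5$ and $8$ on
$L_1$. Their coefficients $m_7$ and $m_6m_4$ kill the second.

On plane $4$ use \eqref{point} at the point $P\in L_7$ of the full piece. The
elements \eqref{log} give the pencil of conics through $P,p_{12},p_{13},p_{23}$,
which generates the ideal of these points. So $D_4$ is a quotient of the space of
functions on $p_{12},p_{13},p_{23}$. This space is spanned by the remaining piece
$m_6\mu S_1$, where $\mu$ is a general line through $P$.

On plane $5$ use \eqref{point} at the point $P\in L_6$ of the full piece. The
cubics through the six points $p_{ij}$, $i<j\le4$, have the basis
$m_1m_2m_3m_4/m_i$, and they have no other base point. The elements \eqref{log}
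span the three-dimensional subspace of those that vanish at $P$. The other two
pieces span the six-dimensional space $m_8\mu S_1+m_7\mu'S_1$, where $\mu,\mu'$ are
general lines through $P$. Its members vanish at $p_{78}$ and at the points $P$,
$\mu\cap L_7$, $\mu'\cap L_8$, which are independent general points of
$L_6,L_7,L_8$. No cubic through the six points contains one of these lines, since
the six points lie on no conic. So the four further points impose four conditions
on such cubics, and our two spaces meet trivially. As $\dim(I_P)_3=9$, we get
$D_5=0$.

\emph{The case $q\ge4$.} We use induction on $q$. Let $v=q+4$ and specialize one
column to $xy$, where $F_0=ky\oplus E$. Multiplication by $y$ from $Z^{q-1}_1$ to
$Z^q_1$ factors through $(Z^{q-1}/xZ^{q-1})_1=Z^{q-1}([4]_{v-1})_1=0$. So it
suffices to show that the other $v$ columns give $(Z^q/yZ^{q-1})_1=0$.

Index the variables by $j\in\mathbb Z/v$, and take general $m_j,u\in E$. As in
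Lemma~\ref{tools}(iii), use the columns $x_jm_j$ and the forms
\[
\beta_j=\bigl(x_{j+1}u+(x_{j+2}+\epsilon x_{j-1})y\bigr)\wedge m_j .
\]
Modulo $y$ and the columns, the part of degree $1$ is
$\bigoplus_ix_i\,Z(F_0/m_i)/yZ(F_0/m_i)$. In the $i$-th summand, the submodule
generated by $y\wedge E$ is by \eqref{three} a quotient of the irrelevant ideal
$\mathfrak n_i$ of $\Sym(E/m_i)$, through $u'\mapsto y\wedge u'$. The quotient by
this submodule is $Z(E/m_i)$, and $\beta_{i-1}$ maps to its generator. Hence
modulo the $\beta_j$ we are left with a quotient of
$\bigoplus x_i(\mathfrak n_i)_q$.

In it, $m_{j+1}\beta_j$ gives the relation
$(x_{j+2}+\epsilon x_{j-1})m_jm_{j+1}$. Letting $\epsilon$ go to $0$ as before, we
may impose $x_{j+2}m_jm_{j+1}$ and $x_{j-1}m_jm_{j+1}m_{j+2}$. In $\mathfrak n_i$
this gives the coprime binary forms $m_{i-2}m_{i-1}$ and
$m_{i+1}m_{i+2}m_{i+3}$. They generate all forms of degree $q\ge4$.
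\end{proof}

\section{The Hilbert scheme along determinantal curves}

Call the types in Theorem~\ref{main}(i) and (ii) \emph{exceptional}.

\begin{theorem}\label{vanish}
If $\tau$ is admissible and not exceptional, and $c\ge3$, then
$z^{c-2}_e(\tau)=0$.
\end{theorem}

\begin{proof}
The claim is trivial for $t=1$, and for $[2]$, where $e=-1$. We use
Lemma~\ref{tools}(i) freely. By the standard step, Lemma~\ref{small}(iv) and
Proposition~\ref{rows4}(i),(ii), we have
\begin{equation}\label{aux}
z^1_{t-3}([t]_4+\omega)=0\quad(t\ge4),\qquad z^2_2([5]_4)=0 .
\end{equation}

\emph{Linear types.} Here $e=t-3$. The type $[4]$ with $c\ge5$ is
Proposition~\ref{rows4}(v). For $[5]$ with $c=4$, and for $[t]$ with $t\ge6$ and
$c=3$, Lemma~\ref{fine} gives
\begin{align*}
z^2_2([5]_6)&\le z^2_1([4]_6^{(1)})+z^2_1([4]_5+\omega)+z^2_2([5]_4),\\
z^1_{t-3}([t]_5)&\le z^1_{t-4}([t-1]_5^{(2)})+z^1_{t-5}([t-2]_4+\omega)
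+2z^1_{t-4}([t-1]_3)+z^1_{t-3}([t]_2).
\end{align*}
All terms vanish by Proposition~\ref{rows4}(iv), \eqref{aux} and
Lemma~\ref{small}. The standard step deduces the case $(t,c)$ from $(t-1,c)$ and
$(t,c-1)$. This covers the other non-exceptional linear types.

\emph{Non-linear types.} We use induction on $(t,e)$. Since $\tau\neq[2;2],Q$, we
have $e\ge1$ by \eqref{e}. In the standard step the trace contributes nothing, by
Proposition~\ref{trace} with $r=1$ and $s=\alpha$. After normalization the
residual term is the number $z^{c-2}_e$ of the type $\tau'$. So we are done unless
$\tau'$ is exceptional.

Suppose $\alpha=0$, so that $b_1<0$. If $b_{t-1}<0$, the normalized type $\tau'$
has at least three columns of degree $\ge2$, and is not exceptional. If
$b_{t-1}=0$, then $\tau'$ is exceptional only for $\tau=(-1,0,0;1,\dots,1)$. This
is Lemma~\ref{small}(iii).

Suppose $\alpha\ge1$. Then $\tau$ arises from an exceptional type by raising one
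column degree, which becomes a largest one. We list the non-exceptional types
that arise.

For $t=2$ they are $[2;3]$, $(-1,0;1,\dots,1,2)$, $[2;2,2]$ with $c\ge4$, and
$[2;2,3]$, $[2;2,2,2]$ with $c=3$. By \eqref{two} we need
$R_{e-b_1}\subset I_1(\varphi)$. For $[2;3]$ and $[2;2,2]$ we have $e-b_1=1$, and
there are at least $c+2$ linear entries. In the other three cases $e-b_1=2$.
Modulo the linear entries we then have $c+1$, $2$ and $6$ general quadrics in
$2$, $1$ and $3$ variables respectively, and these span all quadrics.

For $t=3$ they are $[3;2]$ with $c\ge5$, and $[3;3]$, $[3;2,2]$ with $c=3,4$.
These are in Proposition~\ref{rows3}.

For $t\ge4$ they are $[4;2]_6$, $[5;2]_5$, $[4;3]_5$ and $[4;2,2]_5$.
Lemma~\ref{fine} gives
\begin{align*}
z^2_2([4;2]_6)&\le z^2_1([4]_6^{(1)})+z^2_1([3]_5)+z^2_2([4]_4),\\
z^1_3([5;2]_5)&\le z^1_2([5]_5^{(2)})+z^1_1([3]_4)+2z^1_2([4]_3)+z^1_3([5]_2),\\
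z^1_3([4;3]_5)&\le z^1_2([4;2]_5^{(2)})+z^1_1([2]_4)+2z^1_2([3]_3)+z^1_3([4]_2),\\
z^1_3([4;2,2]_5)&\le z^1_2([4;2]_5^{(2)})+z^1_1([2;2]_4)+2z^1_2([3;2]_3)
+z^1_3([4;2]_2).
\end{align*}
The standard step gives
\[
z^1_2([4;2]_5^{(2)})\le z^1_1([4]_5^{(2)})+z^1_2([4]_4^{(2)}),\qquad
z^1_2([3;2]_3)\le z^1_1([3]_3)+z^1_2([3]_2).
\]
Now all terms vanish by Lemma~\ref{small}, Proposition~\ref{rows4}(iv) and
\eqref{two}.
\end{proof}

We next treat the type $Q$. Here $e=0$ and $R/I_1(\varphi)\cong k[x]/(x^2)$ for
general $\varphi$. So \eqref{two} gives $\delta=1$ for every $c\ge3$.

\begin{theorem}\label{nonred}
For the type $Q$ and $c\ge4$, $\overline W$ is a generically non-reduced
component of $\Hi$.
\end{theorem}

\begin{proof}
Write the columns as $f_jy_1+x_jy_2$, $0\le j\le c$, with quadrics $f_j$. Let
$C\subset\PP^{c+2}=\Proj R[w]$ be the complete intersection of the quadrics
$f_j+wx_j$, and let $p\in C$ be the point where $R_1$ vanishes. Every smooth
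complete intersection curve of quadrics with a marked point can be written in
this way. So we may assume that $C$ is smooth and $p$ is a general point of it.
The bundle $\PP(\widetilde F)$ is the blow-up of $\PP^{c+2}$ at $p$, and
$\PP(\widetilde M)\cong X$ is the strict transform of $C$. Thus $X\cong C$, and
\[
L:=\widetilde M=\cO_C(1),\qquad\cO_X(1)=L(-p),\qquad\omega_X=L^{c-1}.
\]
Below, twists refer to $\cO_X(1)$. The divisor $jp$ imposes independent
conditions on $H^0(L^j)$. Since $\omega_X(1-c+i)=L^i((c-1-i)p)$, Riemann--Roch
gives
\begin{equation}\label{rr}
h^0(\omega_X(1-c+i))=h^0(L^i)=h^0(\cO_X(i))+i\qquad(i=0,1,2).
\end{equation}
As $p$ is general, the sections of $L$ vanish at $p$ to the orders
$0,1,\dots,c+2$. So $R_1$ maps onto $H^0(\cO_{(c-1)p}(1))$.

We know that $h^0(\cN_X)=\dim W+1$. It therefore suffices to show that
$\overline W$ is a component. If it is not, then $\Hi$ is smooth at $(X)$. So there
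is a deformation $\mathcal X$ over $k[[\epsilon]]$ whose first order part
$X_\epsilon$ is not in the image of $\rho$. We show that this is impossible.

\emph{Step 1. For $i=1$ or $i=2$, the bundle $L^i$ lifts to $\mathcal X$ with all
its sections.} The numbers $h^0(\cO(j))$ are constant in the family, and hence so
are the numbers $h^0(\omega(j))$. By \eqref{rr} the divisor $(c-1)p$ extends to a
relative divisor in $|\omega(1-c)|$. Let $D$ be its generic fibre. On the generic
fibre of $\mathcal X$, the image $V_i$ of $H^0(\cO(D)(i))$ in $H^0(\cO_D(D)(i))$
has dimension $i$ for $i=1,2$.

The linear forms map onto $H^0(\cO_D(1))$. So $R_1V_1$ spans a non-zero
$\cO_D$-submodule of $H^0(\cO_D(D)(2))$ contained in $V_2$. If it has dimension
$1$, then $V_1$ is an $\cO_D$-submodule; otherwise $V_2$ is. A submodule of length
$i$ has the form $\cO(D')(i)/\cO(i)$, with $0\le D'\le D$ of degree $i$. Thus
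$h^0(\cO(D')(i))=h^0(\cO_X(i))+i=h^0(L^i)$. The closure of $D'$ has special fibre
$ip$, so $\cO(\overline{D'})(i)$ is the required lifting.

\emph{Step 2. The bundle $L$ lifts to $X_\epsilon$ with all its sections.} We may
assume $i=2$. Liftings of a line bundle to $X_\epsilon$ form a torsor under
$H^1(\cO_X)$. So our lifting of $L^2$ is $\mathcal L^2$ for a lifting
$\mathcal L$ of $L$. Let $\partial:H^0(L)\to H^1(L)=H^0(L^{c-2})^*$ be the
obstruction to lifting sections to $\mathcal L$. Since products lift,
$u\,\partial u'+u'\,\partial u=0$. Hence the multilinear form
$\langle\partial u_0,u_1u_2\cdots u_{c-2}\rangle$ is skew in $u_0,u_1$ and
symmetric in $u_1,u_2$; here we use $c\ge4$. Such a form is zero. As $C$ is
projectively normal, $\partial=0$.

\emph{Step 3. The module $M$ lifts.} Let $\mathcal L$ be the lifting of Step 2.
Then $y_2$ and $R_1y_1$ lift. So the obstruction to lifting $y_1$ to
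$\mathcal L(-1)$ is killed by $R_1$. It lies in $H^1(L(-1))$, the dual of
$H^0(L^{c-2}(1))=(S_{c-2}M)_1$. Since $S_{c-2}M$ is generated in degrees $\le0$,
the obstruction is zero. Thus $H^0_*(\mathcal L)\to M$ is onto, and
$H^0_*(\mathcal L)$ is a flat deformation of $M$, presented by a lifting
$\varphi_\epsilon$ of $\varphi$. The maximal minors of $\varphi_\epsilon$
annihilate $\mathcal L$. They therefore define a flat deformation of $X$ that
contains $X_\epsilon$, and hence equals it. So $X_\epsilon$ is in the image of
$\rho$, a contradiction.
\end{proof}

\begin{example}
The curves of type $Q$ have degree $2^{c+1}-1$ and genus $1+(c-1)2^c$, and
$\lambda=(c+1)\binom{c+3}2-2$. For $c=4$ we get a component of dimension $103$ of
the Hilbert scheme of curves of degree $31$ and genus $49$ in $\PP^5$. The tangent
space at its general point has dimension $104$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
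Part (ii) is Theorem~\ref{nonred}. Part (iii) follows from \eqref{curve} and
Theorems~\ref{tangent} and~\ref{vanish}; recall that $T=0$ if $c=2$.

In (i) all entries have positive degree, so a general $X$ is a smooth connected
curve. It suffices to show that $H^1(\cN_X)=0$ and to find $\delta$, which is then
the codimension of $W$. For $[2;2]$ and $[3]$ we have $e=0$. So $(K_A)_{-1}=0$,
that is, $H^1(\cO_X(1))=0$, and $H^1(\cN_X)=0$ follows. Here
$\delta=\dim Z^{c-2}(k^t)$, which is $c-2$ for $t=2$ and $c(c-2)$ for $t=3$.

For the other types the Eagon--Northcott and Buchsbaum--Rim resolutions give the
following values, where $\chi(\cN_X)=(n+1)\deg X+(n-3)(1-g)$.
\[
\begin{array}{c|cccccc|cc}
&Q_5&[2;2,2]_5&[3;2]_5&[4]_5&[4;2]_5&[5]_5&[3;2]_6&[4]_6\\ \hline
\deg X&15&12&16&20&30&35&25&35\\
g&17&11&18&26&56&71&30&50\\
\lambda&58&49&60&69&94&102&89&104\\
\chi(\cN_X)-\lambda&1&1&3&6&1&3&3&8
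\end{array}
\]
In each case $\delta$ is at most the number in the last row. For $t=2$ this
follows from \eqref{two}, for $[3;2]$ from Proposition~\ref{rows3}(i), and for
$[4]$ from Lemma~\ref{small}(v) and Proposition~\ref{rows4}(iii). For the two
remaining types, \eqref{f2} and \eqref{f1} give
\begin{align*}
z^1_2([4;2]_5)&\le z^1_1([4]_5^{(2)})+z^1_0([2]_4)+2z^1_1([3]_3)
+z^1_2([4]_2)=1,\\
z^1_2([5]_5)&\le z^1_1([4]_5^{(1)})+z^1_1([4]_4+\omega)+z^1_2([5]_3)\le3 .
\end{align*}
So $h^0(\cN_X)=\lambda+\delta\le\chi(\cN_X)$. This forces equality and
$H^1(\cN_X)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{main} covers all types satisfying \eqref{range}, reduced or not. If
$a_j=b_i$, a general matrix is equivalent to the direct sum of $(1)$ and a
general matrix of the type with $a_j$ and $b_i$ omitted. Condition \eqref{range}
says that for $a_0\le z<b_t$ there are more $b_i\le z$ than $a_j\le z$, and this
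survives the omission.
\end{remark}

\begin{remark}
We have not classified the strata of curves outside the range \eqref{range}, or
in positive characteristic. Formula \eqref{curve} remains valid there. Outside
\eqref{range} there are infinitely many further exceptions for each $c\ge3$. For
example, the type $(-\beta,0;1-\beta,1,\dots,1)$ with $\beta\ge2$ has $e=-1$ and
$R/I_1(\varphi)\cong k[x]/(x^{\beta+1})$, so $\delta>0$ by \eqref{two}.
\end{remark}

\end{document}
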